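\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper]{geometry}
\usepackage{natbib}

\theoremstyle{definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{CPO-STV Is Not Proportional for Solid Coalitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent CPO-STV, proposed by Tideman in 1995, elects a committee by comparing all possible committees in pairs and applying a Condorcet method to the results. We settle the question of whether it retains the central guarantee of the Single Transferable Vote, proportionality for solid coalitions. It does not, for any number $k\geq 2$ of seats, whether cycles are resolved by Minimax, Ranked Pairs, Beat Path, Stable Voting, or any neutral method applied to the Smith set. For Beat Path we determine exactly what is guaranteed instead: the threshold for a solid coalition's first seat is a share $(k+1)/(3k+1)$ of the voters, and no share short of unanimity secures a second seat. We also show how to restore proportionality without leaving the Smith set.
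\end{abstract}

\section{Introduction}\label{Intro}

The Single Transferable Vote (STV) is used to elect the Irish D\'ail, the Australian Senate, and the City Council of Portland, Oregon. The main theoretical argument in its favor is a promise that it makes to minorities. Suppose that $n$ voters rank the candidates for $k$ seats, and call $q=n/(k+1)$ the \textit{quota}. A group of voters is a \textit{solid coalition} for a set $C$ of candidates if each of them ranks every member of $C$ above every other candidate. The promise is \textit{proportionality for solid coalitions}, or PSC (\citealt{Dummett1984,Woodall1994,Tideman1995}):
\begin{itemize}
\item if more than $\ell q$ voters form a solid coalition for a set $C$ of at least $\ell$ candidates, then at least $\ell$ members of $C$ are elected.\footnote{A weaker version of PSC uses the Hare quota $n/k$ in place of $q$; see \citealt{Janson2018} for the variants. CPO-STV violates that version too (Footnote \ref{Hare}).}
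\end{itemize}

STV also has a well-known weakness. It eliminates candidates one at a time, and a candidate who is eliminated early might have won had they stayed in the count. To remove this weakness, \citet{Tideman1995} proposed the \textit{Comparison of Pairs of Outcomes by the Single Transferable Vote}, or CPO-STV (also see \citealt{TR2000}). Every two possible committees are compared in an STV-like count. A committee that wins all of its comparisons is elected. If there is none, a single-winner Condorcet method, called the \textit{completion}, chooses among the committees. The completions usually mentioned are Minimax, Ranked Pairs (\citealt{Tideman1987}), and Beat Path (\citealt{Schulze2011}).

Does CPO-STV keep the promise of STV? A committee that wins all of its comparisons does satisfy PSC, so the difficulty lies in cycles. With one seat, CPO-STV is just its completion, and the answer is classical: yes for Ranked Pairs and Beat Path, no for Minimax. With several seats, as far as we know, neither a proof nor a counterexample has been published. The closest positive results concern other ways of combining STV with Condorcet's principle. Sequential STV (\citealt{Hill1994}) tests a provisional committee against one challenger at a time. Schulze STV compares committees by a different measure of strength and has been proved to satisfy PSC (\citealt{Schulze2018}).

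We show that the answer for CPO-STV is no, and that switching to another standard completion does not help. The failure can also be large. With Beat Path, a solid coalition of a third of the voters can be left without a seat, however many seats there are, and a solid coalition of 99\% of the voters can be held to one seat.

We define CPO-STV in Section \ref{Defined} and give the counterexample in Section \ref{Applied}. In Section \ref{Benefits}, we prove what remains of proportionality and describe a repair. In Section \ref{Costs}, we show that for Beat Path nothing more remains. We conclude in Section \ref{Conclusion}.

\section{CPO-STV defined}\label{Defined}

A \textit{profile} assigns to each voter a linear order of all the candidates. A \textit{committee} is a set of $k$ candidates. Two distinct committees $X$ and $Y$ are compared as follows:
\begin{itemize}
\item Remove from the ballots all candidates outside $X\cup Y$, and count each ballot for its highest remaining candidate.
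\item Transfer the votes in excess of $q$ from candidates in $X\cap Y$. Candidates who belong to only one of the two committees keep all the votes they receive.
\item The \textit{margin} $m(X,Y)$ is the total tally of $X\setminus Y$ minus the total tally of $Y\setminus X$. If it is positive, $X$ \textit{beats} $Y$.
\end{itemize}

For definiteness, we transfer surpluses by Meek's method (see \citealt{HWW1987}).\footnote{Little depends on this choice. In Example \ref{Ex1}, at most one candidate transfers votes in any comparison. In Section \ref{Costs}, the bounds we use do not depend on how a surplus is divided.} Let $S$ be the set of candidates in a count, and let $T\subsetneq S$ be the set of those allowed to transfer. Each $c\in S$ has a \textit{keep factor} $\kappa_c\in[0,1]$, with $\kappa_c=1$ for $c\notin T$. Each vote moves down its ballot, and $c$ keeps the fraction $\kappa_c$ of whatever reaches $c$. The total kept is the \textit{tally} of $c$. The keep factors are chosen so that every $c\in T$ has tally at most $q$, with equality if $\kappa_c<1$. There is exactly one such choice (Lemma \ref{Meek} in the Appendix). The comparison of $X$ and $Y$ is the count with $S=X\cup Y$ and $T=X\cap Y$. Uniqueness has a consequence that we use twice:
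\begin{itemize}
\item[$(\ast)$] If $z\in T$ has tally less than $q$, then $\kappa_z=1$, so the count is unchanged when $T$ is replaced by $T\setminus\{z\}$.
\end{itemize}

The \textit{margin graph} has the committees as vertices and records all the margins. A \textit{completion} assigns to each margin graph a nonempty set of its vertices, the winners. A \textit{path} is a list of distinct committees, and its \textit{strength} is the smallest margin of a committee over the next one in the list. \textit{Minimax} elects the committees whose largest loss is smallest. \textit{Beat Path} elects $X$ if there is no $Y$ such that the strongest path from $Y$ to $X$ is stronger than the strongest path from $X$ to $Y$.

To treat several completions at once, we use the notion of defeat from the Split Cycle method of \citet{HP2023a}. Say that $X$ \textit{defeats} $Y$ if $m(X,Y)>0$ and no path from $Y$ to $X$ has strength at least $m(X,Y)$. A completion \textit{refines Split Cycle} if it only elects committees that no committee defeats. Ranked Pairs and Beat Path refine Split Cycle (\citealt{HP2023a}), as does Stable Voting (\citealt{HP2023b}).

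Finally, the \textit{Smith set} is the smallest nonempty set of committees each of which beats every committee outside the set. A completion is \textit{Smith-based} if it restricts the margin graph to the Smith set and then chooses winners using only the restricted graph. It is \textit{neutral} if renaming the vertices of the graph renames the winners accordingly.

\section{CPO-STV applied}\label{Applied}

Four candidates are enough to see what goes wrong. We write $ab$ for the committee $\{a,b\}$, and we write ballots from best to worst.

\begin{example}\label{Ex1}
There are two seats and 66 voters, so the quota is 22:
\begin{center}
\begin{tabular}{ccccc}
23 & 17 & 7 & 17 & 2\\ \hline
$abcd$ & $bdca$ & $dbca$ & $cdba$ & $cabd$
\end{tabular}
\end{center}
Since 23 voters rank $a$ first, PSC requires that $a$ be elected. Consider three comparisons:
\begin{itemize}
\item $bc$ vs.~$ad$: nobody is removed, and $bc$ wins by $36-30=6$.
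\item $ad$ vs.~$ab$: after $c$ is removed, $a$, $b$, and $d$ have 25, 17, and 24 votes. The surplus of $a$ goes to $b$, and $ad$ wins by $24-20=4$.
\item $ab$ vs.~$bc$: after $d$ is removed, $a$, $b$, and $c$ have 23, 24, and 19 votes. The surplus of $b$ goes to $c$, and $ab$ wins by $23-21=2$.
\end{itemize}
As we verify below, these three committees beat the other three. The smallest margin in the cycle is that of $ab$ over $bc$, so \textbf{$b$ and $c$ are elected} under Minimax, Ranked Pairs, Beat Path, and Stable Voting.
\end{example}

One might hope that a different way of resolving the cycle would avoid $bc$. But we can make the three margins whatever we like, and we can do so for any number of seats. In the next proposition, the number of copies of a ballot may be any positive rational. Multiplying these numbers by a common denominator gives an ordinary profile and multiplies the quota and all margins by the same factor.

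\begin{proposition}\label{AnyCycle}
For any $k\geq 2$ and positive integers $u,v,w$, there is a profile with $k+2$ candidates such that:
\begin{enumerate}
\item the Smith set consists of three committees $X,Y,Z$, with $m(X,Y)=2u$, $m(Y,Z)=2v$, and $m(Z,X)=2w$;
\item every other committee loses some comparison by more than $2w$;
\item some candidate $a\notin X$ is ranked first by $q+w$ voters, where $q=2u+4v+8w$ is the quota.
\end{enumerate}
\end{proposition}

\begin{proof}
First let $k=2$. The following profile has $3q$ voters, and it is Example \ref{Ex1} when $(u,v,w)=(3,2,1)$:
\begin{center}
\begin{tabular}{ccccc}
$2u+4v+9w$ & $2u+2v+7w$ & $2v+3w$ & $2u+3v+5w$ & $v$\\ \hline
$abcd$ & $bdca$ & $dbca$ & $cdba$ & $cabd$
\end{tabular}
\end{center}
Before any transfer, the tallies are as follows:
\begin{center}
\begin{tabular}{l|cccc}
removed & $a$ & $b$ & $c$ & $d$\\ \hline
nobody & $q+w$ & $q-2v-w$ & $q-3w$ & $2v+3w$\\
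$d$ & $q+w$ & $q+2w$ & $q-3w$ & \\
$c$ & $q+v+w$ & $q-2v-w$ & & $q+v$\\
$b$ & $q+w$ & & $q-3w$ & $q+2w$\\
$a$ & & $q+2u+2v+8w$ & $q-3w$ & $2v+3w$
\end{tabular}
\end{center}
From these we read off the comparisons:
\begin{center}
\begin{tabular}{lll}
comparison & transfer & margin\\ \hline
$bc$ vs.~$ad$ & none & $2u$\\
$ad$ vs.~$ab$ & $v+w$ from $a$ to $b$ & $2v$\\
$ab$ vs.~$bc$ & $2w$ from $b$ to $c$ & $2w$\\ \hline
$ab$ vs.~$ac$ & $w$ from $a$ to $b$ & $6w$\\
$ad$ vs.~$ac$ & $w$ from $a$ to $c$ & $4w$\\
$bc$ vs.~$ac$ & none & $w$\\ \hline
$ab$ vs.~$bd$ & none & $w$\\
$ad$ vs.~$bd$ & $v$ from $d$ to $b$ & $2v+2w$\\
$bc$ vs.~$bd$ & from $b$, more to $c$ than to $d$ & more than $2u+2v+2w$\\ \hline
$ab$ vs.~$cd$ & none & $2u+8w$\\
$ad$ vs.~$cd$ & $2w$ from $d$ to $c$ & $2w$\\
$bc$ vs.~$cd$ & none & $q+2u+5w$
\end{tabular}
\end{center}
In $bc$ vs.~$bd$, more goes to $c$ because there are more $abcd$ ballots than $bdca$ ballots. The three claims now hold with $X=bc$, $Y=ad$, and $Z=ab$.

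For $k>2$, add candidates $e_1,\dots,e_{k-2}$. Put them at the bottom of the $abcd$ ballots and, in this order, at the top of all other ballots. Those other ballots numbered $B=2q-w$. Multiply their numbers by $(B+(k-2)q)/B$. There are now $(k+1)q$ voters, so the quota is still $q$. Call a committee \textit{full} if it contains every $e_i$.

When two full committees are compared, no $abcd$ vote reaches an $e_i$, since one of $a,b,c,d$ is in the count and does not transfer. The $e_i$ keep $q$ votes each and reduce all other ballots by a common factor, which restores their original weights. So the margins between full committees are those in the table.

Now compare a full committee $W$ with a committee $W'$ that is not full, and let $e_i$ be the first new candidate missing from $W'$. All ballots other than the $abcd$ ballots are used up by $e_1,\dots,e_i$. Hence $e_i$ has at least $B+(k-2)q-(i-1)q\geq B+q$ votes, while $W'\setminus W$ has at most $q+w$. Thus $m(W,W')\geq 2q-2w>2w$. The claims follow, with $X,Y,Z$ the full committees extending $bc$, $ad$, and $ab$.
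\end{proof}

\begin{proposition}\label{Main}
For every $k\geq 2$, CPO-STV violates PSC with any of the following completions:
\begin{enumerate}
\item Minimax;
\item any completion that refines Split Cycle, including Ranked Pairs, Beat Path, and Stable Voting;
\item any neutral Smith-based completion.
\end{enumerate}
In each case, some winning committee omits a candidate whom more than $q$ voters rank first. In cases 1 and 2, that committee is the unique winner.\footnote{\label{Hare}In the profiles used in the proof, $w\geq q/22$. So for $k\geq 23$, more than $n/k$ voters rank $a$ first, and the Hare version of PSC fails as well.}
\end{proposition}

\begin{proof}
Apply Proposition \ref{AnyCycle} with $(u,v,w)=(3,2,1)$. The largest loss of $X$ is 2, and every other committee has a larger loss. This proves case 1.

For case 2, note that a path of positive strength cannot enter the Smith set from outside. So $X$ defeats every committee outside the Smith set. Moreover, any path of positive strength from $Y$ to $X$, or from $Z$ to $Y$, includes the step from $Z$ to $X$ and hence has strength at most 2. So $X$ defeats $Y$, and $Y$ defeats $Z$. Only $X$ can be elected.

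For case 3, apply Proposition \ref{AnyCycle} with $(3,2,1)$, $(2,1,3)$, and $(1,3,2)$, clearing denominators by the same factor in all three profiles. The three restricted margin graphs are isomorphic, and $X$ occupies a different position in each. The completion elects the committee in at least one position, so it elects $X$ in at least one of the profiles.
\end{proof}

\section{Benefits of CPO-STV}\label{Benefits}

Some proportionality survives. To measure it, we use thresholds of the kind studied by \citet{Janson2018}.

\begin{definition}
Fix $k$ and a completion. For $1\leq \ell\leq k$, the \textit{threshold} $\theta_\ell$ is the supremum of all $\alpha$ such that in some profile, $\alpha n$ voters form a solid coalition for a set $C$ with $|C|\geq \ell$, but some winning committee has fewer than $\ell$ members of $C$.
\end{definition}

Thus, PSC says that $\theta_\ell\leq \ell/(k+1)$ for every $\ell$.

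\begin{proposition}\label{FirstSeat}
If the completion refines Split Cycle, then $\theta_1\leq (k+1)/(3k+1)$.
\end{proposition}

\begin{proof}
Suppose that $\alpha n$ voters form a solid coalition for a nonempty set $C$, where $\alpha>(k+1)/(3k+1)$. Then $\alpha>1/(k+1)$ and
\[\alpha-\frac{1-\alpha}{k}>1-2\alpha.\]
We show that any committee $Y$ disjoint from $C$ is defeated.

Pick $a\in C$, and run the count with $S=Y\cup\{a\}$ and $T=Y$. All the votes of the coalition stay with $a$. So some $z\in Y$ has tally at most $(1-\alpha)n/k$, which is less than $q$. By $(\ast)$, this count is the comparison of $Y$ with $X=(Y\setminus\{z\})\cup\{a\}$. Hence $m(X,Y)\geq(\alpha-(1-\alpha)/k)n$, which is positive.

Any path from $Y$ to $X$ has a step from a committee $W$ disjoint from $C$ to a committee $W'$ that meets $C$. In the comparison of $W$ and $W'$, all the votes of the coalition stay with $W'\setminus W$. So $m(W,W')\leq(1-2\alpha)n<m(X,Y)$. Therefore $X$ defeats $Y$.
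\end{proof}

Next we show that the comparisons themselves are compatible with PSC. The proof offers the candidates one at a time as challengers to a provisional committee, an idea from Sequential STV (\citealt{Hill1994}).

\begin{proposition}\label{Repair}
In any profile, starting from any committee, one can reach a committee satisfying PSC by at most one exchange for each candidate outside the initial committee. Each exchange replaces one member and yields a committee that beats its predecessor.
\end{proposition}

\noindent The proof is in the Appendix. A committee that beats a member of the Smith set is itself in the Smith set, so we obtain the following.

\begin{corollary}\label{SmithPSC}
The Smith set always contains a committee satisfying PSC. In particular, a committee that beats all others satisfies PSC.
\end{corollary}

Hence CPO-STV can be repaired: choose a committee from the Smith set by any completion, and then make the exchanges of Proposition \ref{Repair}. The outcome satisfies PSC, belongs to the Smith set, and is the same as before whenever one committee beats all others. The exchanges consult the ballots, which is why this does not conflict with case 3 of Proposition \ref{Main}.

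\section{Costs of CPO-STV}\label{Costs}

The coalition in Example \ref{Ex1} has barely more than a quota. In this section, we show that much larger coalitions can suffer. The idea is to give a coalition cyclic preferences among its own candidates, as in the familiar rotating-ballot form of Condorcet's paradox. Then every committee that represents the coalition well loses heavily to another committee.

Throughout, $k\geq 2$, and we measure votes as shares of the electorate. Fix $h\in\{k-1,k\}$ and a rational $\alpha<1$ such that
\[g=\frac{1-\alpha}{h}<\frac{1}{k+1}.\]
Choose an integer $M$ so large that $\varepsilon=4k/M$ is less than $g$. The candidates are $h$ \textit{outsiders} $o_1,\dots,o_h$ and a set $C$, which is divided into \textit{blocks} $C_t$ of $2k$ candidates each, indexed by the integers $t$ modulo $M$. Let $\rho_t$ rank the blocks in the order $C_t,C_{t-1},\dots,C_{t+1}$, with a fixed order inside each block. The profile $\mathbf{P}(h,\alpha)$ has, for each $t$:
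\begin{itemize}
\item a share $\alpha/M$ of voters who rank $C$ first, according to $\rho_t$, and then the outsiders;
\item for each $i$, a share $g/M$ of voters who rank $o_i$ first, then $C$ according to $\rho_t$, and then the other outsiders.
\end{itemize}
So a share $\alpha$ of the voters form a solid coalition for $C$. No candidate has a quota of first-place votes, so the results below also apply to a variant of CPO-STV that seats such candidates in advance.

The \textit{level} of a committee $X$ is $|X\cap C|$. Say that $X$ \textit{shadows} $Y$ if they share no member of $C$ and, whenever $Y$ meets a block $C_t$, $X$ meets $C_{t+1}$ or $C_{t+2}$. Every block has at least $k$ candidates outside any given committee, so there is always room to build a shadow.

\begin{lemma}\label{Shadow}
Let $X$ and $Y$ be committees in $\mathbf{P}(h,\alpha)$ such that some member of $C$ belongs to exactly one of them.
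\begin{enumerate}
\item In their comparison, each outsider in $X\cup Y$ has tally $g$.
\item If $X$ shadows $Y$, and $r$ outsiders belong to neither committee, then
\[m(X,Y)\geq \alpha+\big(r+|Y\cap C|-|X\cap C|\big)g-\varepsilon.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Some member of $C$ in the count does not transfer, so no vote gets past all of $C$. Hence only the voters who rank $o_i$ first reach $o_i$. Their share $g$ is less than the quota, so $o_i$ keeps it all. This proves part 1.

For part 2, the committees share only outsiders, so nothing is transferred. The outsiders contribute $(|Y\cap C|-|X\cap C|)g$ to the margin. The remaining share $\alpha+rg\leq 1$ goes to members of $C$, and it is divided equally among the $M$ orders $\rho_s$. Suppose that the favorite of $\rho_s$ in $(X\cup Y)\cap C$ belongs to $Y$ and lies in $C_t$. Then $s\in\{t,t+1\}$, for otherwise $\rho_s$ ranks both $C_{t+1}$ and $C_{t+2}$ above $C_t$, and $X$ meets one of them. Since $Y$ meets at most $k$ blocks, at most $2k$ of the orders favor $Y$. So these votes contribute at least $(\alpha+rg)(1-4k/M)\geq\alpha+rg-\varepsilon$.
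\end{proof}

\begin{proposition}\label{NoSeat}
Let $\alpha$ be rational with $1/(k+1)<\alpha<1$. In $\mathbf{P}(k,\alpha)$, the committee $O$ of all outsiders is the unique winner under Minimax. If $\alpha<(k+1)/(3k+1)$, it is also the unique winner under Beat Path.
\end{proposition}

\begin{proof}
The lower bound on $\alpha$ gives $g<1/(k+1)$, as required, and $\mu=\alpha-g$ is positive. Let $Y\neq O$ have level $j$, so $j\geq 1$. By Lemma \ref{Shadow}.1,
\begin{equation}\label{IntoO}
m(Y,O)=\alpha-jg\leq\mu.
\end{equation}
If $j<k$, form a committee $X$ of level $j+1$ that shadows $Y$ and contains all but one of the outsiders in $Y$. Lemma \ref{Shadow}.2, with $r=j$, gives
\begin{equation}\label{Down}
m(X,Y)\geq\alpha+(j-1)g-\varepsilon>\mu.
\end{equation}
If $j=k$, a committee of level $k$ that shadows $Y$ beats it by at least $1-\varepsilon>\mu$. So every committee other than $O$ has a loss larger than $\mu$, while $O$ has none. This proves the claim for Minimax.

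Now suppose $\alpha<(k+1)/(3k+1)$, which is equivalent to $1-2\alpha>\mu$. By \eqref{IntoO}, $O$ beats every committee of level $k$ by $kg-\alpha=1-2\alpha$. By \eqref{Down} and downward induction on the level, there is a path of strength greater than $\mu$ from $O$ to every other committee. By \eqref{IntoO}, every path to $O$ has strength at most $\mu$. So $O$ is the unique Beat Path winner.
\end{proof}

Above the threshold of Proposition \ref{FirstSeat}, Beat Path must give the coalition a seat. But it need not give any more.

\begin{proposition}\label{OneSeat}
Let $\alpha$ be rational with $2/(k+1)<\alpha<1$. In $\mathbf{P}(k-1,\alpha)$, every Beat Path winner contains exactly one member of $C$.
\end{proposition}

\begin{proof}
Again the lower bound on $\alpha$ gives $g<1/(k+1)$. There are only $k-1$ outsiders, so every committee has level at least 1, and those of level 1 contain all the outsiders. If $A$ has level 1 and $Y$ has level at least 2, then by Lemma \ref{Shadow}.1 the members of $C$ have total tally $\alpha$ in their comparison, so $m(Y,A)<\alpha$. Hence every path from a committee of level at least 2 to a committee of level 1 has strength less than $\alpha$. It therefore suffices to find, for each $Y$ of level $j\geq 2$, a path of strength greater than $\alpha$ from some committee of level 1 to $Y$.

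By Lemma \ref{Shadow}.2, if $X$ shadows $Y$ and either has level 1 or has the same outsiders as $Y$, then
\[m(X,Y)\geq\alpha+(j-1)g-\varepsilon>\alpha.\]
If $Y$ meets only one block $C_t$, then all the outsiders together with one member of $C_{t+1}$ form a committee of level 1 that shadows $Y$, and we are done.

Otherwise let $D\geq 1$ be least such that $Y$ meets $C_t$ and $C_{t+D}$ for some $t$, and fix this $t$. Choose $X$ with the same outsiders as $Y$, sharing no member of $C$ with $Y$, so that the blocks it meets are exactly $C_{t+2}$ and the blocks $C_{s+1}$ for which $s\neq t$ and $Y$ meets $C_s$. Then $X$ shadows $Y$. If $D=1$, then $X$ meets fewer blocks than $Y$. If $D>1$, then $X$ meets the same number of blocks, and two of them, $C_{t+2}$ and $C_{t+D+1}$, are at distance $D-1$. By induction on the number of blocks met and then on $D$, there is a path of the required kind to $X$, and hence to $Y$.
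\end{proof}

Propositions \ref{FirstSeat}, \ref{NoSeat}, and \ref{OneSeat} together determine all the thresholds for these two completions.

\begin{corollary}
Let $k\geq 2$. With Minimax, $\theta_\ell=1$ for every $\ell$. With Beat Path,
\[\theta_1=\frac{k+1}{3k+1}\qquad\text{and}\qquad\theta_\ell=1\ \text{ for }2\leq\ell\leq k.\]
\end{corollary}

For example, with nine seats, PSC gives a seat to any solid coalition of more than 10\% of the voters, and all nine seats to one of more than 90\% that supports enough candidates. CPO-STV with Beat Path can give no seat to a solid coalition of 35\% and a single seat to one of 99\%.

\section{Conclusion}\label{Conclusion}

We have shown that CPO-STV does not satisfy PSC, determined its exact guarantee under Minimax and Beat Path, and given a repair. Several questions remain. For Ranked Pairs and Stable Voting with $k\geq 2$, our results give only $1/(k+1)<\theta_1\leq(k+1)/(3k+1)$. What is the exact value, and do these completions guarantee a second seat to any coalition short of unanimity? How often do real elections produce cycles among committees? And how many voters does it take to reach the thresholds when the number of candidates is small?

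\appendix

\section{Appendix}

We first justify the definition of a count. Existence and uniqueness for Meek's method are due to \citet{HWW1987}; we include a proof for our setting, in which only some candidates may transfer.

\begin{lemma}\label{Meek}
For any $T\subsetneq S$, there is exactly one choice of keep factors satisfying the conditions in Section \ref{Defined}.
\end{lemma}

\begin{proof}
Let $r_c(\kappa)$ be the total weight reaching $c$. It is nonincreasing in the keep factors. Define $\Phi_c(\kappa)=q/r_c(\kappa)$ if $c\in T$ and $r_c(\kappa)>q$, and $\Phi_c(\kappa)=1$ otherwise. The admissible choices are exactly the fixed points of $\Phi$. Since $\Phi$ is a nondecreasing map on $[0,1]^S$, Tarski's theorem gives a greatest fixed point $\kappa^*$.

Suppose that $\kappa\neq\kappa^*$ is another fixed point, and let $E=\{c:\kappa_c<\kappa^*_c\}$. Every candidate has at least as large a tally under $\kappa$ as under $\kappa^*$. Indeed, members of $E$ have tally $q$ under $\kappa$, and the others keep the same fraction of at least as much weight. Now take $c\in E$ and a ballot on which positive weight reaches $c$ under $\kappa$. Let $f$ be the first candidate on that ballot with $\kappa_f=1$, who exists because $T\neq S$. Then $f$ comes after $c$, so strictly more of this vote reaches $f$ under $\kappa$ than under $\kappa^*$. Thus $f$ has a strictly larger tally under $\kappa$. This is impossible, since the tallies sum to $n$ in both cases.
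\end{proof}

The proof of Proposition \ref{Repair} uses one more lemma. Let $S$ be a set of $k+1$ candidates. A nonempty $D\subseteq S$ is \textit{entitled} in $S$ if more than $|D|q$ voters, its \textit{supporters}, rank $D$ above the rest of $S$. A candidate is \textit{protected} in $S$ if they belong to an entitled set.

\begin{lemma}\label{Exchange}
Let $W$ be a committee and $a\notin W$. If $a$ is protected in $S=W\cup\{a\}$, then there is a $z\in W$ who is not protected in $S$ such that $S\setminus\{z\}$ beats $W$.
\end{lemma}

\begin{proof}
Run the count on $S$ with $T=W$. Let $D_1,\dots,D_p$ be the maximal entitled sets, and let $U$ be their union. No voter supports two of them, because the sets that a voter ranks above the rest of $S$ are nested. Call $D_i$ \textit{closed} if it contains a candidate with keep factor 1, and let $U'$ be the union of the closed sets. Since $a$ is protected, $a\in U'$.

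The votes of the supporters of a closed set stay in that set. So the total tally of $U'$ exceeds $\sum_{D_i\text{ closed}}|D_i|q\geq|U'|q$. Each member of $U\setminus U'$ has keep factor less than 1 and hence tally $q$. Thus the total tally of $U$ exceeds $|U|q$.

Since all members of $W$ have tally at most $q$, it follows that $a$ has tally greater than $q$. Since the tallies sum to $(k+1)q$, it also follows that some $z\in S\setminus U$ has tally less than $q$. By $(\ast)$, this count is the comparison of $W$ with $S\setminus\{z\}$, and $S\setminus\{z\}$ wins it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Repair}]
Go through the candidates outside the initial committee once, in any order. When the current committee is $W$ and the next candidate is $a$, let $S=W\cup\{a\}$. If $a$ is not protected in $S$, drop $a$ and keep $W$. Otherwise drop the candidate $z$ given by Lemma \ref{Exchange} and continue with $S\setminus\{z\}$, which beats $W$. Either way, the dropped candidate is not protected in $S$.

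Suppose that more than $\ell q$ voters form a solid coalition for $C$, where $|C|\geq\ell$. If no member of $C$ is ever dropped, the final committee contains all of $C$. Otherwise consider the last step at which a member of $C$ is dropped. At that step, $S\cap C$ is not entitled in $S$, although the coalition ranks it above the rest of $S$. Hence $|S\cap C|>\ell$. So the committee after that step has at least $\ell$ members of $C$, and none of them is dropped later.
\end{proof}

\end{document}
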